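\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TGraph}{T_{\operatorname{Graph}}}
\DeclareMathOperator{\ex}{ex}

\title{On exact abstract Tur\'an numbers and the threshold of their computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coregliano proved that the maximum density of $t$-cliques in graphs with extra structure is determined by the abstract chromatic number $\chi(I)=r+1$, and that it is computable when the structure is given by a finitely axiomatizable universal theory. This leaves an error of $o(n^t)$ in the number of cliques. For $2\le t\le\max\{r,2\}$, we remove the error whenever long paths cannot be added to a class of the Tur\'an graph: the maximum is attained by blow-ups of finitely many templates, it is eventually a quasi-polynomial, and it can be computed in closed form from the axioms.

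We also show that this is the limit of what algorithms can do. For edges, it is decidable whether the surplus over the Tur\'an graph is at most $(c+o(1))n/r$ when $c<1$ is rational, and undecidable when $c\ge1$. Moreover, for every rational $\alpha\in[1,2)$, it is undecidable whether the surplus is $O(n^\alpha)$. The corresponding statements hold for cliques.
\end{abstract}

\section{Introduction}

By the Erd\H{o}s--Stone--Simonovits Theorem~\cite{ES46,ES66} and its extension to cliques by Alon and Shikhelman~\cite{AS16}, the leading term of a Tur\'an number depends only on a chromatic number. Coregliano and Razborov~\cite{CR20} found the general form of this phenomenon for graphs that carry extra structure, such as an order on the vertices or a coloring of the edges. The structures are the models of a universal theory $T$, and an open interpretation $I\colon\TGraph\leadsto T$ reads a graph off each model. Write $\ex_t(n,I)$ for the largest number of $t$-cliques in the graph of an $n$-vertex model. Coregliano proved the following in terms of the abstract chromatic number $\chi(I)$.

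\begin{theorem}[Coregliano~{\cite[Theorems~3.1 and~3.3]{Cor22}}]\label{thm:source}
If $2\le\chi(I)<\infty$ and $r=\chi(I)-1$, then
\[
\ex_t(n,I)=\binom rt\Big(\frac nr\Big)^t+o(n^t).
\]
If $T$ is finitely axiomatizable, then $\chi(I)$ can be computed from the axioms of $T$ and from $I$.
\end{theorem}

Gerbner, Hama Karim and Kucheriya~\cite{GHK24} added stability and supersaturation theorems. They also obtained the exact value of $\ex_t(n,I)$ in the edge-critical case, in which not even one edge can be added to a large Tur\'an graph. For graphs \emph{without} extra structure more is known. Ma and Qiu~\cite{MQ20} found the order of the error term for a single forbidden graph. Simonovits~\cite{Sim74} described the edge-extremal graphs for every finite forbidden family of minimum chromatic number $r+1$ in which some member becomes a linear forest after deleting $r-1$ independent sets: some extremal graph consists of a bounded core and repeated bounded blocks, and the solution is periodic in $n$. A spectral version of his theorem appears in~\cite{Spec26}.

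In this paper we prove an exact form of Theorem~\ref{thm:source} under the analogue of Simonovits's hypothesis, for every universal theory and all $2\le t\le\max\{r,2\}$ (Theorem~\ref{thm:exact}). When $T$ is finitely axiomatizable, we compute the entire function $\ex_t(\cdot,I)$ in closed form (Theorem~\ref{thm:compute}). Two obstacles are absent from the classical setting. First, the graphs that admit the extra structure need not be described by finitely many forbidden subgraphs, as the examples of forests and bipartite graphs show. Second, vertices that are twins in the graph may differ in the extra structure, so it is not clear that they can be cloned.

One would like to drop the hypothesis on paths. We show that this is impossible, and we find the exact point at which computability ends (Theorems~\ref{thm:below} and~\ref{thm:above}). Measure the surplus over the Tur\'an graph in units of the gain from one spanning path in one class. Below one unit, the surplus can be recognized and computed exactly, with no hypothesis on paths. From one unit on, no comparison is decidable, and neither is the order of growth at any rational exponent. Undecidability results for \emph{hypergraph} Tur\'an densities were recently obtained by Li and Liu~\cite{LL26}. In our setting the density is always computable, and undecidability begins in the second term.

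\bigskip

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} contains the statements. Section~\ref{sec:Ramsey} uses Ramsey theory and well-quasi-ordering to control cloning. Section~\ref{sec:structure} describes the extremal graphs, and Section~\ref{sec:exact} derives the exact formula and the algorithms. Section~\ref{sec:undec} treats undecidability, Section~\ref{sec:concrete} gives examples, and Section~\ref{sec:conclusion} collects further questions.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $e_j$ denotes the $j$th elementary symmetric polynomial. Subgraphs are not required to be induced. The number of $t$-cliques of $G$ is $\cN_t(G)$. The \emph{join} $G\vee H$ is the disjoint union of $G$ and $H$ with all edges between them added. We write $P_s$ for the path on $s$ vertices, $K_\ell(m)$ for the complete $\ell$-partite graph with parts of size $m$, and $T_{n,r}$ for the $r$-partite Tur\'an graph on $n$ vertices.

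\subsection{Theories and abstract Tur\'an numbers}

Languages are finite and relational, and theories are universal, so induced substructures of models are models. We allow predicates to hold on tuples with repeated entries, which makes no difference by~\cite[Theorem~2.3]{CR20}. An \emph{open interpretation} $I\colon\TGraph\leadsto T$ is a quantifier-free formula in two variables that defines a graph $I(M)$ on every model $M$ of $T$. Algorithms receive $T$ as a finite list of universal axioms. Such a list can be computed from any finite axiomatization~\cite[Lemma~6.1]{Cor22}.

Let $\cG_I$ be the class of all graphs isomorphic to a subgraph of $I(M)$ for some finite model $M$. This class is closed under subgraphs. Membership of $G$ can be witnessed by a model on $V(G)$, so it is decidable when $T$ is finitely axiomatizable. We have
\[
\ex_t(n,I)=\max\{\cN_t(G)\mid G\in\cG_I,\ |V(G)|=n\},
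\]
and we call the graphs attaining this maximum \emph{extremal}. The \emph{abstract chromatic number} $\chi(I)$ is the least $\ell\ge1$ such that $K_\ell(m)\notin\cG_I$ for some $m$, or $\infty$ if there is none~\cite[Lemma~4.1]{Cor22}. If $\chi(I)=1$ there are no large models, and if $\chi(I)=\infty$ then $\ex_t(n,I)=\binom nt$. We therefore assume throughout that
\[
r=\chi(I)-1\text{ is a positive integer}\qquad\text{and}\qquad 2\le t\le\max\{r,2\}.
\]

\begin{definition}[Surplus]
Put
\[
\sigma_t(n,I)=\ex_t(n,I)-\cN_t(T_{n,r}),\qquad
\nu(n)=\binom{r-1}{t-2}\Big(\frac nr\Big)^{t-1},\qquad
\lambda_t(I)=\limsup_{n\to\infty}\frac{\sigma_t(n,I)}{\nu(n)}.
\]
\end{definition}

Adding $(c+o(1))n/r$ edges inside the classes of $T_{n,r}$ creates at least $(c-o(1))\nu(n)$ new $t$-cliques. For $t=2$ we have $\nu(n)=n/r$.

\subsection{Paths and templates}

\begin{definition}[Path-boundedness]
Let $F_s=P_s\vee K_{r-1}(s)$, which is $P_s$ when $r=1$. We call $I$ \emph{path-bounded} if $F_s\notin\cG_I$ for some $s$.
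\end{definition}

If $I$ is not path-bounded, a spanning path can be added to a class of $T_{n,r}$. Hence $\lambda_t(I)<1$ implies that $I$ is path-bounded. Path-bounded interpretations can have arbitrarily large $\lambda_t(I)$.

\begin{definition}[Templates]
A \emph{template} is a graph $Z$ whose vertices are partitioned into a \emph{core} $X$ and non-empty \emph{blocks} $B_1,\dots,B_r$ that are completely joined to each other. The \emph{blow-up} $Z(m_1,\dots,m_r)$ consists of $X$ and $m_i$ copies of each $B_i$, each attached to $X$ as $B_i$ is. Copies of the same block have no edges between them, and copies of different blocks are completely joined. We abbreviate $Z(m,\dots,m)$ to $Z(m)$. The template is \emph{admissible} if all its blow-ups lie in $\cG_I$.
\end{definition}

\subsection{Frames}

In a rooted forest, a vertex counts as its own descendant but not as its own ancestor. The \emph{height} is the largest number of vertices on a path from a root to a leaf. A forest on $V(H)$ \emph{supports} $H$ if every edge of $H$ joins a vertex to one of its ancestors. Depth-first search shows that a $P_s$-free graph $H$ is supported by a forest of height at most $s$, and so has at most $s|V(H)|$ edges. Restricting the ancestor relation gives such a forest for every induced subgraph.

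\begin{definition}[Frames]
Fix $s$. An \emph{$x$-frame} is a graph $G$ with a partition into a \emph{core} $X$ of size at most $x$ and \emph{parts} $W_1,\dots,W_r$, together with forests of height at most $s$ supporting the graphs $G[W_i]$. A \emph{missing pair} is a non-adjacent pair of vertices in different parts. The frame is \emph{complete} if it has no missing pair. The \emph{label} of $v\in W_i$ records its neighbors in $X$ and the depths of the ancestors adjacent to it.
\end{definition}

A complete frame is determined by $G[X]$ and its $r$ labeled forests. The number of labels is bounded in terms of $x$ and $s$.

\section{Main results}\label{sec:main}

The first theorem does not require $T$ to be finitely axiomatizable.

\begin{theorem}\label{thm:exact}
Suppose that $F_s\notin\cG_I$. There are $b,n_0\in\NN$ such that the following hold for all $n\ge n_0$.
\begin{enumerate}
\item Every extremal graph becomes a join of $r$ graphs without $P_s$ after deleting at most $b$ vertices.
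\item We have $\ex_t(n,I)=\max\cN_t(Z(m_1,\dots,m_r))$. The maximum is over admissible templates $Z$ with at most $b$ vertices and their $n$-vertex blow-ups with $\big|m_i|B_i|-n/r\big|\le b$ for all $i$.
\end{enumerate}
Moreover, there are $q\ge1$ and rational polynomials $f_0,\dots,f_{q-1}$ such that
\begin{equation}\label{eq:closed}
\ex_t(n,I)=f_{n\bmod q}(n)\qquad(n\ge n_0).
\end{equation}
\end{theorem}

We call the data $(n_0,q,f_0,\dots,f_{q-1})$ a \emph{closed form}. The values of $\ex_t(n,I)$ for $n<n_0$ can be found by exhaustive search.

\begin{theorem}\label{thm:compute}
There is an algorithm that, given a finitely axiomatized $T$, $I$ and $t$, halts if and only if $I$ is path-bounded, and in that case outputs a closed form of $\ex_t(\cdot,I)$.
\end{theorem}

The next theorem has no hypothesis on paths. For a tree $H$, let $Z_H$ be the template with empty core, $B_1=H$, and single vertices as the other blocks.

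\begin{theorem}\label{thm:below}\leavevmode
\begin{enumerate}
\item There is an algorithm that, given a finitely axiomatized $T$, $I$, $t$ and a rational $c<1$, always halts, and either outputs a closed form of $\ex_t(\cdot,I)$ or correctly reports that $\liminf\sigma_t(n,I)/\nu(n)>c$. In particular, it decides whether $\lambda_t(I)\le c$.
\item For any $T$, if $\lambda_t(I)<1$, then $\sigma_t(n,I)/\nu(n)\to1-1/j$, where $j$ is the largest order of a tree $H$ for which $Z_H$ is admissible.
\end{enumerate}
\end{theorem}

The last theorem shows that the two algorithms above cannot be extended.

\begin{theorem}\label{thm:above}
Fix $r\ge1$ and $2\le t\le\max\{r,2\}$. For finitely axiomatized $T$ and interpretations $I$ with $\chi(I)=r+1$, each of the following is undecidable:
\begin{enumerate}
\item whether $I$ is path-bounded, and whether $\lambda_t(I)<1$;
\item whether $\lambda_t(I)\le c$, for any fixed real $c\ge1$;
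\item whether $\sigma_t(n,I)=O(n^{t-2+\alpha})$, for any fixed rational $\alpha\in[1,2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The question in (iii) is trivial for $\alpha\ge2$, and Theorem~\ref{thm:below} with $c=0$ decides it for $\alpha<1$. So both parameter ranges in Theorem~\ref{thm:above} are exact. Taking $c=0$ also decides whether the Tur\'an graph is extremal for all large $n$.
\end{remark}

\section{Admissibility from Ramsey's Theorem}\label{sec:Ramsey}

We need to test blow-ups that are nested. A \emph{marked graph} is a graph $Z$ with a set $D(v)\subseteq[d]$ assigned to each vertex $v$. Let $Z^{(m)}$ have as vertices the pairs $(v,f)$ with $f\colon D(v)\to[m]$. Two vertices $(v,f)$ and $(w,g)$ are adjacent if $vw\in E(Z)$ and $f,g$ agree on $D(v)\cap D(w)$. We call $Z$ \emph{admissible} if $Z^{(m)}\in\cG_I$ for all $m$. Templates are the case in which $D$ is empty on the core and equals $\{i\}$ on $B_i$. The following lemma extends the Ramsey argument of~\cite{Cor22}, which corresponds to blocks of size one and an empty core.

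\begin{lemma}\label{lem:admissible}
Given a finitely axiomatized $T$, $I$ and a marked graph $Z$, it is decidable whether $Z$ is admissible.
\end{lemma}

\begin{proof}
Let $k\ge2$ bound the arities and the number of variables in each axiom. For $m\ge k$ and $S=(S_1,\dots,S_d)\in\binom{[m]}k^d$, the increasing bijections $[k]\to S_j$ induce an embedding $\iota_S\colon Z^{(k)}\to Z^{(m)}$. Any $k$ vertices of $Z^{(m)}$ lie in the image of some $\iota_S$.

Let $c$ be the number of structures on $V(Z^{(k)})$. By the product Ramsey theorem~\cite[Section~5.1]{GRS90}, there is $R$ such that every $c$-coloring of $\binom{[R]}k^d$ is constant on $\prod_j\binom{A_j}k$ for some sets $A_j$ of size $2k$. Such an $R$ can be found by search. It suffices to show that $Z^{(R)}\in\cG_I$ implies admissibility.

Take a model on $V(Z^{(R)})$ whose graph contains $Z^{(R)}$, and color $S$ by the pullback of this model along $\iota_S$. Restricting to the sets $A_j$ gives a model on $V(Z^{(2k)})$ whose pullbacks all equal one model $M_0$. For $m\ge2k$, define a structure $M_m$ on $V(Z^{(m)})$ by transporting $M_0$ along every $\iota_S$.

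This definition is consistent. Indeed, suppose that $\iota_S(\vec x)=\iota_{S'}(\vec y)$. Each $S_j\cup S_j'$ has at most $2k$ elements, so increasing maps move this equality into $Z^{(2k)}$. Hence $\vec x$ and $\vec y$ satisfy the same predicates in $M_0$. Any $k$ vertices of $M_m$ lie in a copy of $M_0$, so $M_m$ is a model and its graph contains $Z^{(m)}$.
\end{proof}

The next lemma says that on complete frames the extra structure acts like finitely many forbidden subgraphs. Its first half is Ding's argument for graphs without long paths~\cite{Din92}. Its second half follows the idea of Valk and Jantzen~\cite{VJ85} for computing a finite basis.

\begin{lemma}\label{lem:local}
Fix $s$. For every $x$ there is $k(x)\ge1$ such that a complete $x$-frame lies in $\cG_I$ whenever all its induced subgraphs with at most $k(x)$ vertices do. If $T$ is finitely axiomatized, then such a $k(x)$ can be computed from $T$, $I$, $s$ and $x$.
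\end{lemma}

\begin{proof}
Take all cores to be subsets of $[x]$. For complete $x$-frames, write $G\preceq G'$ if they induce the same graph on the same core, and each labeled forest of $G$ is isomorphic to an ancestor-closed part of the corresponding forest of $G'$. Then $G$ is isomorphic to an induced subgraph of $G'$.

Higman's Lemma~\cite{Hig52} states that finite sequences over a well-quasi-order are well-quasi-ordered by embedding. By induction on the height, $\preceq$ is therefore a well-quasi-order. So there are finitely many minimal complete $x$-frames outside $\cG_I$, up to isomorphism. Any bound $k_0$ on their sizes proves the first assertion.

For the second, fix $k\ge1$ and \emph{reduce} a complete $x$-frame $G$ as follows. Work from the leaves upward, treating the roots of each forest as children of an extra vertex. Whenever at least $k$ of the subtrees directly below a vertex are isomorphic, respecting labels and earlier marks, replace their whole isomorphism class by one member and mark its top vertex.

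Regard the resulting frame $Z$ as a marked graph. Here $D(v)$ consists of the marked vertices among $v$ and its ancestors, and is empty on the core. Then $Z^{(m)}$ is the complete $x$-frame obtained by recursively replacing each marked subtree by $m$ copies. Induction on the height shows that $|V(Z)|\le b(k)$ for a computable function $b$, and that
\[
Z^{(k)}\preceq G\preceq Z^{(m)}\quad\text{for some }m.
\]

Call $k$ \emph{safe} if every such marked frame $Z$ with at most $b(k)$ vertices and $Z^{(k)}\in\cG_I$ is admissible. Safety is decidable by Lemma~\ref{lem:admissible}. Every $k\ge k_0$ is safe, because any $k$ vertices of $Z^{(m)}$ induce a graph that also occurs in $Z^{(k)}$. So we can find a safe $k$ by search.

Put $k(x)=k^sb(k)$, which bounds $|V(Z^{(k)})|$. Suppose that all induced subgraphs of $G$ with at most $k(x)$ vertices lie in $\cG_I$. Then its reduction $Z$ has $Z^{(k)}\in\cG_I$. Thus $Z$ is admissible, and $G\in\cG_I$.
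\end{proof}

\section{The structure of extremal graphs}\label{sec:structure}

In this section and the next, $F_s\notin\cG_I$, the number $n$ is large, and $G$ is an extremal graph on $n$ vertices. Bounded quantities, the constants in $O(\cdot)$ and the lower bound on $n$ do not depend on $G$ or $n$. All of them are computable from $r$, $t$, $s$ and the function $k(\cdot)$ of Lemma~\ref{lem:local}. We aim to show that $G$ is a complete frame with a bounded core. This is immediate for $r=1$, so Lemmas~\ref{lem:rough} and~\ref{lem:complete} are proved for $2\le t\le r$.

We use the stability theorem of Ma and Qiu~\cite[Theorem~1.4]{MQ20}. It implies that if $\chi(H)=r+1>t\ge2$, $\eta>0$ and $n\ge n_1(H,\eta)$, then every $H$-free graph on $n$ vertices with at least $\cN_t(T_{n,r})$ copies of $K_t$ differs from a copy of $T_{n,r}$ in at most $\eta n^2$ pairs. The threshold $n_1$ is computable: their proof uses the regularity lemma, an explicit clique inequality, and stability for $K_{r+1}$, which has explicit constants~\cite{Fur15}.

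\begin{lemma}\label{lem:rough}
There is a partition $V(G)=X_0\cup V_1\cup\dots\cup V_r$ such that $X_0$ is bounded, $|V_i|\ge n/(2r)$, and each $G[V_i]$ is $P_s$-free.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(4rs)$ and choose $\beta>0$ small in terms of $\varepsilon$ and $r$. Let $a=\lceil s\beta^{-r}\rceil$ and $c_0=1/(2r\binom as)$, and choose $\eta>0$ small in terms of all of these. Since $F_s\subseteq K_{r+1}(s)$, stability applies with $H=K_{r+1}(s)$. Let $U_1,\dots,U_r$ be the classes of the resulting Tur\'an graph. We note the following.
\begin{itemize}
\item[$(*)$] Sets $A_i\subseteq U_i$ of size at least $c_0n$ contain $s$-subsets that are completely joined to each other.
\end{itemize}
Indeed, random $s$-subsets have on average at most $(rs)^2\eta/c_0^2<1$ non-adjacent pairs between them.

Let $A$ be the set of vertices with at least $\beta n$ neighbors in every $U_i$. Suppose that $A$ has a subset $A'$ of size $a$. A random $z\in U_1\times\dots\times U_r$ has on average at least $a\beta^r\ge s$ common neighbors in $A'$. Since $\binom ds\ge d-s+1$, some $s$-subset of $A'$ is completely joined to $z$ with probability at least $1/\binom as$. This subset has at least $c_0n$ common neighbors in each $U_i$, so $(*)$ gives a copy of $K_{r+1}(s)$. This contradiction shows that $|A|<a$.

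For $v\notin A$, fix $i(v)$ such that $v$ has fewer than $\beta n$ neighbors in $U_{i(v)}$. Let $D$ consist of those $v\notin A$ with at least $\varepsilon n$ non-neighbors outside $U_{i(v)}$. Put $X_0=A\cup D$ and $V_i=\{v\notin X_0\mid i(v)=i\}$. Any $s$ vertices of $V_i$ have at least $c_0n$ common neighbors in each $U_j$ with $j\ne i$. So a copy of $P_s$ in $V_i$ would give a copy of $F_s$ by $(*)$.

All but at most $2\eta n/\varepsilon$ vertices have fewer than $\varepsilon n$ non-neighbors outside their own class $U_i$, and each such vertex lies in $A\cup V_i$. Hence $|V_i|\ge n/(2r)$ and $|D|\le2\eta n/\varepsilon$.

It remains to bound $D$. Let $\Delta=\binom{r-1}{t-1}(n/r)^{t-1}$, and for $v\in D$ let $d_j$ be its number of neighbors in $U_j$. We have $d_{i(v)}<\beta n$, and $d_j\le|U_j|-\varepsilon n/r$ for some other $j$. So the number of $t$-cliques containing $v$ is at most
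\[
e_{t-1}(d_1,\dots,d_r)+\eta n^{t-1}\le\Delta-\tfrac{2\varepsilon}3(n/r)^{t-1}.
\]
Counting separately the cliques that meet $A$ or use an edge inside some $V_i$, we get
\begin{align*}
\cN_t(G-D)&\le\cN_t(T_{n-|D|,r})+(a+s)n^{t-1}\\
&\le\cN_t(T_{n,r})-|D|\big(\Delta-\tfrac\varepsilon3(n/r)^{t-1}\big)+(a+s)n^{t-1},
\end{align*}
where the second step uses $|D|\le2\eta n/\varepsilon$. Since $\cN_t(G)\ge\cN_t(T_{n,r})$, these bounds give $|D|\le3(a+s)r^{t-1}/\varepsilon$.
\end{proof}

The components of $G[V_i]$ may be large, so we cut the forests into bounded pieces. Groups of isomorphic subtrees of a depth-first search forest are also used in~\cite{Spec26}.

\begin{definition}[Bundles]
In a frame, a \emph{petal} is a connected subtree of one of the forests, and its \emph{top} is its highest vertex. A \emph{bundle} $p$ is a union of petals that are isomorphic as labeled rooted trees and whose tops are distinct and have the same set $Y_p$ of ancestors.
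\end{definition}

The petals of a bundle have no edges between them and are attached in the same way to $X\cup Y_p$.

\begin{lemma}\label{lem:bundles}
For every $x$ and every function $g$ on the positive integers with positive integer values, there is $L$, computable from $s$, $x$ and $g$, with the following property. Each part $W_i$ of an $x$-frame can be partitioned into an ancestor-closed set $R_i$ and bundles, all of size at most $L$, where a bundle with petals of size $h$ has exactly $g(h)$ petals.
\end{lemma}

\begin{proof}
Working from the leaves upward, we assign to each vertex $v$ a petal with top $v$. Sort the petals of the children of $v$ into isomorphism classes, and remove bundles from each class for as long as possible. The petal of $v$ consists of $v$ and the petals that remain. Finally, remove bundles in the same way from the petals of the roots, and let $R_i$ be what remains. If the petals at one depth have bounded size, they fall into boundedly many classes, and boundedly many of each class remain. The bound follows by induction.
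\end{proof}

For $S\subseteq X$ and $j\in[t]$, let $\phi_{S,j}(W_i)$ count the $j$-cliques in $W_i$ that are completely joined to $S$. Let $\phi(W_i)$ be the vector of these numbers, and set $\phi_{S,0}=1$. A complete frame has exactly
\[
\Phi(\phi(W_1),\dots,\phi(W_r))=\sum_S\ \sum_{j_1+\dots+j_r=t-|S|}\ \prod_{i=1}^r\phi_{S,j_i}(W_i)
\]
$t$-cliques, where $S$ ranges over the cliques of $X$, including the empty one. The polynomial $\Phi$ is affine in each of its $r$ vector arguments.

The vertices of a clique in $W_i$ form a chain in the forest. For a bundle $p$, let $\phi(p)$ count only the cliques whose lowest vertex lies in $p$. Each such clique is contained in the union of $Y_p$ and one petal. For a partition as in Lemma~\ref{lem:bundles},
\[
\phi(W_i)=\phi(R_i)+\sum_p\phi(p).
\]
All coordinates of $\phi(p)$ are at most $2^s|p|$, and $\phi_{\varnothing,1}(p)=|p|$. We also use the following fact about bounded cores.
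\begin{itemize}
\item[$(\dagger)$] If all coordinates are $O(n)$, then changing those other than $(\varnothing,1)$ by $O(1)$ changes $\Phi$ by $O(n^{t-2})$.
\end{itemize}
This holds because a monomial containing such a coordinate has at most $t-2$ other variables.

\begin{lemma}\label{lem:complete}
The graph $G$ is a complete frame with a bounded core and with $P_s$-free parts of size at least $n/(3r)$.
\end{lemma}

\begin{proof}
Put $c_1=(3r)^{2-t}/\binom t2$ and $\gamma=c_1/(72r^2)$. Take forests of height at most $s$ supporting the graphs $G[V_i]$. At most $s/\gamma$ vertices have $\gamma n$ or more descendants. Add them to $X_0$ to form $X$, and let $W_i=V_i\setminus X$. This makes $G$ an $x$-frame with $x$ bounded. Let $\mu$ be its number of missing pairs. It suffices to prove that $\mu=O(1)$, since we can then move their endpoints into the core.

Let $G^+$ be obtained by adding all missing pairs. Each of them lies in at least $(n/3r)^{t-2}$ copies of $K_t$ in $G^+$, so
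\begin{equation}\label{eq:gain}
\cN_t(G^+)\ge\ex_t(n,I)+c_1\mu n^{t-2}.
\end{equation}

Let $k=k(x+rs)$ and apply Lemma~\ref{lem:bundles} with $g(h)=2k\cdot2^{rsh}$. Put $n_i=|W_i\setminus R_i|\ge n/(3r)$. Independently for each $i$, choose a random bundle $p_i\subseteq W_i$, taking $p$ with probability $|p|/n_i$. Set
\[
y_i=\frac{|W_i|}{|p_i|}\phi(p_i),\qquad Q=\Phi(y_1,\dots,y_r).
\]
The vector $\EE y_i=(|W_i|/n_i)(\phi(W_i)-\phi(R_i))$ equals $\phi(W_i)$ in the coordinate $(\varnothing,1)$ and is within $O(1)$ of it in the others. By independence and $(\dagger)$,
\begin{equation}\label{eq:mean}
\EE Q=\cN_t(G^+)+O(n^{t-2}).
\end{equation}

We now bound $Q$ from above. For every choice of bundles,
\begin{equation}\label{eq:crude}
Q\le e_t(|W_1|,\dots,|W_r|)+O(n^{t-1})\le\ex_t(n,I)+O(n^{t-1}).
\end{equation}
Call the choice \emph{bad} if a missing pair joins two of the chosen bundles. This has probability at most $\mu(3rL/n)^2=O(\mu/n^2)$.

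Suppose that the choice is not bad. Let $Y=\bigcup_iY_{p_i}$, so $|Y|\le rs$, and let $\mu_i$ count the missing pairs between $p_i$ and $Y$. Say $p_i$ has petals of size $h_i$. At least half of them meet at most $2\mu_i/g(h_i)$ of these pairs. Among those petals, $k$ are attached to $Y$ in the same way, as there are at most $2^{rsh_i}$ ways. Let $B_i$ be one of these $k$ petals.

The graph $G$ induces a template $Z$ with core $X\cup Y$ and blocks $B_i$, and $Z(k)\subseteq G$. Each blow-up of $Z$ is a complete $(x+rs)$-frame whose induced subgraphs on at most $k$ vertices occur in $Z(k)$. By Lemma~\ref{lem:local}, $Z$ is admissible.

In a blow-up of $Z$, let $W_i'$ consist of $Y_{p_i}$ and the copies of $B_i$. Choose the multiplicities, and delete part of one copy of each block, so that $|W_i'|=|W_i|$. This gives an $n$-vertex graph $G'\in\cG_I$, which we view as a frame with core $X$ and parts $W_i'$. The vector $\phi(W_i')$ equals $y_i$ in the coordinate $(\varnothing,1)$ and is within $O(1)$ of it in the others. There are at most $n/h_i$ copies of $B_i$, so the number of missing pairs of $G'$ is at most
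\[
(rs)^2+\sum_i\frac n{h_i}\cdot\frac{2\mu_i}{g(h_i)}=(rs)^2+2n\sum_i\frac{\mu_i}{|p_i|}.
\]
Adding one pair creates at most $n^{t-2}$ copies of $K_t$. Together with $(\dagger)$, this gives
\begin{equation}\label{eq:fine}
Q\le\ex_t(n,I)+O(n^{t-2})+2n^{t-1}\sum_i\frac{\mu_i}{|p_i|}.
\end{equation}

Define $\mu_i$ in the same way for bad choices. A missing pair with $v\in W_i$ and $w\in W_j$ contributes to $\mu_i$ only if $v\in p_i$ and $w\in Y_{p_j}$. The second event forces $p_j$ to consist of descendants of $w$, so its probability is at most $\gamma n/n_j$. The pair therefore contributes at most $\gamma n/(n_in_j)$ to $\EE(\mu_i/|p_i|)$. Hence $\EE\sum_i\mu_i/|p_i|\le18r^2\gamma\mu/n$. By~\eqref{eq:crude} and~\eqref{eq:fine},
\[
\EE Q\le\ex_t(n,I)+O(n^{t-2})+\big(\tfrac12c_1+O(1/n)\big)\mu n^{t-2}.
\]
Comparing this with~\eqref{eq:gain} and~\eqref{eq:mean} gives $\mu=O(1)$.
\end{proof}

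\section{The exact formula and its computation}\label{sec:exact}

We can now apply Zykov's symmetrization to bundles, much as Simonovits~\cite{Sim74} applies it to symmetric subgraphs.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Part (i) is Lemma~\ref{lem:complete}. For (ii), view $G$ as a complete $x$-frame with $x$ bounded, and let $k=k(x)$. We modify the parts one at a time. At every stage we keep a complete $x$-frame that is extremal and has the same part sizes.

Partition $W_i$ by Lemma~\ref{lem:bundles}, with $g$ constantly equal to $k$. With the other parts fixed, the number of $t$-cliques is a constant plus $\ell(\phi(W_i))$, for a linear functional $\ell$. Choose a bundle $p^*$ maximizing $\ell(\phi(p))/|p|$, and let $h$ be the size of its petals.

The sets of the partition form a tree with root $R_i$ and depth at most $s$. The parent of a bundle is the set containing the parent of its tops, or $R_i$ if its tops are roots. Choose a minimal subtree $\cS$ that contains $R_i$ and $p^*$ and whose union $W$ satisfies $|W|\equiv|W_i|\pmod h$. The set $W$ is ancestor-closed.

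No node has more than $h$ children in $\cS$. Otherwise $h$ of the branches below it would avoid $p^*$. Some non-empty collection of these branches would have total size divisible by $h$, and could be removed. Thus $|W|\le L(h+1)^s$ is bounded.

Replace $W_i\setminus W$ by $(|W_i|-|W|)/h$ new copies of a petal of $p^*$. Attach each to $X\cup Y_{p^*}$ as the old petals are attached, and join it completely to the other parts. This replaces $\sum_{p\notin\cS}\phi(p)$ by $\frac{|W_i|-|W|}{|p^*|}\phi(p^*)$. By the choice of $p^*$, the number of $t$-cliques does not decrease.

The new graph is a complete $x$-frame, and we check that it lies in $\cG_I$. Take a set of at most $k$ of its vertices. Call an old petal of $p^*$, or a new copy, \emph{touched} if this set contains a descendant of its top. At most $k$ petals are touched in total, so the touched new copies can be mapped to distinct untouched old petals. The set therefore induces a graph that occurs in the previous frame, and Lemma~\ref{lem:local} applies.

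After $r$ steps we have an extremal graph $Z(m_1,\dots,m_r)$ for a bounded template $Z$. Its core consists of $X$ and the $r$ sets $W$, and its blocks are the chosen petals. Put $w_i=m_i|B_i|$, so $w_i\ge n/(4r)$. In particular $m_i\ge k$. Every blow-up of $Z$ is a complete $x$-frame whose induced subgraphs on at most $k$ vertices occur in this extremal graph, so $Z$ is admissible.

The number of $t$-cliques in a blow-up of $Z$ is $e_t(w_1,\dots,w_r)$ plus a polynomial in the $w_i$ of degree less than $t$ with bounded coefficients. Let $d=\prod_i|B_i|$. For $i\ne j$, moving $d$ from $w_i$ to $w_j$ gives another $n$-vertex blow-up and changes the count by
\[
d(w_i-w_j-d)\,e_{t-2}\big((w_l)_{l\ne i,j}\big)+O(n^{t-2}).
\]
Here $e_{t-2}\big((w_l)_{l\ne i,j}\big)\ge(n/4r)^{t-2}$. Extremality forces $w_i-w_j\le O(1)$ for all $i,j$, so $w_i=n/r+O(1)$. All blow-ups of admissible templates lie in $\cG_I$, and (ii) follows.

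Finally, let $q=r\cdot b!$. A candidate in (ii) is specified by a template and the bounded offsets $w_i-\lfloor n/r\rfloor$. For large $n$, whether it gives a permitted $n$-vertex blow-up depends only on $n\bmod q$. On each residue class, its number of $t$-cliques is a rational polynomial in $n$. The maximum of finitely many such polynomials equals one of them from a computable point on. Increasing $n_0$ gives~\eqref{eq:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Compute $r$ by Theorem~\ref{thm:source}, and test $F_1,F_2,\dots$ for membership in $\cG_I$. This search ends exactly when $I$ is path-bounded. Once $s$ is known, Lemma~\ref{lem:local} makes the constants $b$ and $n_0$ above computable. Lemma~\ref{lem:admissible} lists the admissible templates with at most $b$ vertices. The last paragraph of the preceding proof then produces a closed form.
\end{proof}

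\begin{proof}[Proof of Theorem~\ref{thm:below}]
Suppose that $H$ is a tree on $j$ vertices and $Z_H$ is admissible. Packing disjoint copies of $H$ into one class of $T_{n,r}$ gives
\begin{equation}\label{eq:tree}
\liminf_{n\to\infty}\sigma_t(n,I)/\nu(n)\ge1-1/j.
\end{equation}

For (i), choose $j$ with $1-1/j>c$ and decide whether $Z_{P_j}$ is admissible. If it is, report~\eqref{eq:tree}. If not, some $Z_{P_j}(m)$ lies outside $\cG_I$. Since $Z_{P_j}(m)\subseteq F_{jm}$, the algorithm of Theorem~\ref{thm:compute} halts. A closed form determines $\lambda_t(I)$.

For (ii), the largest $j$ exists by~\eqref{eq:tree}, and $I$ is path-bounded. Let $Z$ be an admissible template. Each of the following would allow $n/r-O(1)$ edges to be added inside the classes of $T_{n,r}$, contrary to $\lambda_t(I)<1$:
\begin{itemize}
\item a core vertex with a neighbor in every block, which gives a spanning star in one class;
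\item two blocks containing edges, which give large matchings in two classes;
\item a cycle in a block, which gives disjoint cycles in one class.
\end{itemize}
So at most one block contains edges, and its components are trees with at most $j$ vertices.

In a blow-up as in Theorem~\ref{thm:exact}(ii), group the copies of each $B_i$ into one class. Put each core vertex into a class in whose blocks it has no neighbor. The classes have size $n/r+O(1)$ and contain at most $(1-1/j)n/r+O(1)$ edges. Only $O(n^{t-2})$ copies of $K_t$ use two of these edges, since one of the two must lie in the core. Hence $\sigma_t(n,I)\le(1-1/j+o(1))\nu(n)$.
\end{proof}

\section{Undecidability beyond the threshold}\label{sec:undec}

A \emph{two-counter machine} has finitely many states, including an initial state $q_0$ and a halting state. In each other state $q$ it performs one of two kinds of instruction on one of its counters. It either increments the counter and moves to $q'$, or it tests the counter, moving to $q'$ if it is zero and otherwise decrementing it and moving to $q''$. Let $h\in\NN\cup\{\infty\}$ be its halting time when both counters start at zero. It is undecidable whether $h<\infty$~\cite{Min67}. By adding idle steps we assume that $h\ge2$.

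Call a graph \emph{$(h,C)$-sparse} if every ball of radius $h$ induces a graph that has an orientation with out-degrees at most $C$. For $h=\infty$ the balls are the components. This property is closed under subgraphs.

\begin{lemma}\label{lem:balls}
Given a machine and $C$, one can compute a finitely axiomatized universal theory whose finite models have as their graphs exactly the $(h,C)$-sparse graphs.
\end{lemma}

\begin{proof}
We give axioms for a fixed center $u$. The theory is obtained by adding $u$ as an argument of every predicate other than the edge relation $E$, and quantifying it universally.

The relation $\approx$ is an equivalence relation. The binary relation $S$ respects $\approx$ and induces a partial injective function on the classes, whose image omits the class of $u$. We require
\[
E(x,y)\to x\approx y\lor S(x,y)\lor S(y,x).
\]
Each state $q$ has a ternary predicate $A_q$, and $A_{q_0}(z,x,y)$ holds whenever $z\approx x\approx y\approx u$. An increment of the first counter gives the first axiom below, and a test of it gives the other two:
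\begin{align*}
A_q(z,x,y)\land S(z,z')\land S(x,x')&\to A_{q'}(z',x',y),\\
A_q(z,x,y)\land S(z,z')\land x\approx u&\to A_{q'}(z',x,y),\\
A_q(z,x,y)\land S(z,z')\land x\not\approx u\land S(x',x)&\to A_{q''}(z',x',y).
\end{align*}
The second counter is treated symmetrically. A unary predicate $B$ satisfies $A_q(z,x,y)\to B(z)$ for all $q$. A last binary predicate orients every edge inside $B$, with no vertex having $C+1$ distinct out-neighbors.

In a model, let $c_0$ be the class of $u$, and let $c_{i+1}$ be the successor of $c_i$ whenever it exists. A neighbor of a vertex of $c_i$ lies in $c_{i-1}$, $c_i$ or $c_{i+1}$. So a vertex at distance $d$ from $u$ lies in some $c_i$ with $i\le d$. Suppose that $\tau\le h$, that $c_\tau$ exists, and that at time $\tau$ the machine is in state $q$ with counters $i$ and $j$. Since $i,j\le\tau$, induction on $\tau$ shows that $A_q$ holds on $c_\tau\times c_i\times c_j$. Thus $B$ contains the ball of radius $h$ around $u$, and this ball has the required orientation.

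Conversely, take an $(h,C)$-sparse graph. Let the classes be the distance levels from $u$, with one further class for all other components, and let $S$ join consecutive levels. Let the $A_q$ describe the true computation, and let $B$ be the ball of radius $h$. With a suitable orientation of $B$, all axioms hold.
\end{proof}

The next lemma reduces Theorem~\ref{thm:above} to the case $r=1$, $t=2$.

\begin{lemma}\label{lem:lift}
Given a finitely axiomatized $T_0$ and $J\colon\TGraph\leadsto T_0$ with $\chi(J)=2$, one can compute a finitely axiomatized $T$ and $I\colon\TGraph\leadsto T$ with $\chi(I)=r+1$ such that:
\begin{enumerate}
\item if $\ex_2(n,J)$ is $O(n^\alpha)$ or $\Omega(n^\alpha)$, with $\alpha\ge1$, then $\sigma_t(n,I)$ is $O(n^{t-2+\alpha})$ or $\Omega(n^{t-2+\alpha})$, respectively;
\item if $\ex_2(n,J)/n\to c<\infty$, then $\sigma_t(n,I)/\nu(n)\to c$.
\end{enumerate}
\end{lemma}

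\begin{proof}
Use unary predicates to partition the vertices into classes $U_1,\dots,U_r$, and impose the axioms of $T_0$ on $U_1$. The edges are the pairs in different classes and the edges given by $J$ inside $U_1$. In a copy of $K_{r+1}(m)$, each of $U_2,\dots,U_r$ meets at most one part, so two parts lie in $U_1$. It follows that $\chi(I)=r+1$.

If the classes have sizes $n_i$ and $U_1$ carries the graph $H$, then the number of $t$-cliques is
\[
e_t(n_1,\dots,n_r)+|E(H)|\,e_{t-2}(n_2,\dots,n_r)+\sum_{j=3}^t\cN_j(H)\,e_{t-j}(n_2,\dots,n_r).
\]
The first term is at most $\cN_t(T_{n,r})$, and the others total at most $|E(H)|n^{t-2}$. Balanced classes give the lower bounds. This proves (i). In (ii), $H$ has bounded degeneracy, so the last sum is $O(n^{t-2})$. The maximum is then attained with all $n_i=n/r+o(n)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}(i) and (ii), and of (iii) for $\alpha=1$]
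For (i), take a linear order and a strictly increasing partial injective function $S$, and let the edges be the pairs related by $S$. For each center $u$, take predicates $A_q$ with the initial and instruction axioms of Lemma~\ref{lem:balls}, reading $\approx$ as equality. Require that the predicate of the halting state never holds. As in that lemma, the machine is simulated along the path starting at $u$. So the graphs of the models are exactly the linear forests whose components have at most $h$ vertices.

By Lemma~\ref{lem:lift} we obtain $I$ with $\lambda_t(I)=1-1/h$. If $h<\infty$, then $\lambda_t(I)<1$ and $I$ is path-bounded. If $h=\infty$, then $\lambda_t(I)=1$ and every $F_s$ lies in $\cG_I$.

Next let $J$ describe the $(h,1)$-sparse graphs. Since $h\ge2$, we have $\chi(J)=2$. If $h=\infty$, then $\ex_2(n,J)=n$ for $n\ge3$. If $h<\infty$, every graph of girth greater than $2h+1$ is $(h,1)$-sparse, so $\ex_2(n,J)=\Omega(n^{1+\delta})$ for some $\delta>0$~\cite{Erd59}. Lemma~\ref{lem:lift} gives $\lambda_t(I)=1$ in the first case and $\sigma_t(n,I)=\Omega(n^{t-1+\delta})$ in the second.
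\end{proof}

For larger exponents we run the machine on auxiliary graphs. The trees below are a version of the balanced trees of Bukh and Conlon~\cite{BC18}. The upper bound is a double count in the style of Erd\H{o}s and Simonovits~\cite{ES70}. The lower bound uses a weight function of the kind familiar from Shelah and Spencer~\cite{SS88}.

\begin{proof}[Proof of Theorem~\ref{thm:above}(iii) for $1<\alpha<2$]
Write $\alpha=2-a/b$ with $1\le a<b$ coprime, and put $\theta=b/a$. Form a tree $\Gamma$ from a path $z_0z_1\cdots z_a$ by attaching $\lfloor i\theta\rfloor-\lfloor(i-1)\theta\rfloor-1$ leaves to $z_i$ for each $i\in[a]$. We call these leaves \emph{roots}. Then $\Gamma$ has $b$ edges and $b-a$ roots. If $e(S)$ counts the edges meeting $S$, then
\begin{equation}\label{eq:balanced}
a\,e(S)\ge b|S|+1\qquad(\varnothing\ne S\subsetneq\{z_1,\dots,z_a\}).
\end{equation}
Indeed, the maximal intervals of $S$ meet disjoint sets of edges. An interval $\{z_i,\dots,z_j\}$ meets $\lfloor j\theta\rfloor-\lfloor(i-1)\theta\rfloor$ edges, plus one more if $j<a$. This exceeds $(j-i+1)\theta$ when $j<a$. It also does when $j=a$ and $i>1$, since $(i-1)\theta$ is then not an integer.

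Let $\Gamma^*$ consist of two copies of $\Gamma-z_0$ and an edge joining the two copies $z_1,z_1'$ of $z_1$. It is a tree on $2b$ vertices. For a graph $G$ and a tuple $\rho=(\rho_1,\rho_2)$ of $2(b-a)$ vertices, a \emph{$\rho$-copy} is an injective homomorphism $f\colon\Gamma^*\to G$ that sends the roots of the two halves to $\rho_1$ and $\rho_2$. Let $G_\rho$ be the graph on $V(G)$ whose edges are the pairs $f(z_1)f(z_1')$ over all $\rho$-copies $f$.

Put $N=2b^2+1$ and $C_2=(N+1)b$, and let $C_1$ be large in terms of $b$. Let $\cC$ be the class of graphs $G$ such that, for every $\rho$:
\begin{enumerate}[label=(\alph*)]
\item for all $x,y$, at most $C_1$ of the $\rho$-copies send $(z_1,z_1')$ to $(x,y)$;
\item $G_\rho$ is $(h,C_2)$-sparse.
\end{enumerate}
This class is closed under subgraphs, and it equals $\cG_J$ for an interpretation $J$ in a finitely axiomatized theory computable from the machine. Indeed, (a) is a universal axiom. For (b), add a predicate with parameters $\rho$ that defines a graph containing $G_\rho$, and impose on it the axioms of Lemma~\ref{lem:balls}, with $\rho$ as further arguments.

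The class $\cC$ contains all edgeless graphs. If $G=K_2(m)$, then some $G_\rho$ contains $K_2(m-2b)$, which violates (b) for large $m$. So $\chi(J)=2$. By Lemma~\ref{lem:lift}, it suffices to show that $\ex_2(n,J)$ is $O(n^\alpha)$ if $h=\infty$, and is $\Omega(n^{\alpha+\delta})$ for some $\delta>0$ if $h<\infty$.

\medskip
\emph{Suppose that $h=\infty$.} A graph in $\cC$ with $n$ vertices and $dn$ edges has a subgraph $G\in\cC$ of minimum degree at least $d$. We may assume that $d\ge4b$. Let $\tau>0$ count the injective homomorphisms $\Gamma-z_0\to G$, and let $\tau(\rho_i)$ count those with roots $\rho_i$. Each extends greedily to $\Gamma^*$ in at least $(d/2)^b$ ways.

On the other hand, $G_\rho$ has at most $\tau(\rho_1)+\tau(\rho_2)$ non-isolated vertices. By (a) and (b), there are at most $2C_1C_2(\tau(\rho_1)+\tau(\rho_2))$ $\rho$-copies. Summing over $\rho$ gives $(d/2)^b\tau\le4C_1C_2n^{b-a}\tau$. Thus $d=O(n^{1-a/b})$, as required.

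\medskip
\emph{Suppose that $h<\infty$.} Put $\psi(H)=b|V(H)|-a|E(H)|$. Let $L$ be large in terms of $b$ and $h$, and let $0<\delta<1/(bL^2)$. In the random graph with edge probability $n^{-a/b+\delta}$, the expected number of subgraphs with at most $L$ vertices and $\psi<0$ is $O(n^{-1/b+\delta L^2})=o(1)$. So there is a graph $G$ with $\Omega(n^{\alpha+\delta})$ edges in which every subgraph with at most $L$ vertices has $\psi\ge0$. We show that $G\in\cC$.

Suppose that (a) fails. Each vertex set is the image of at most $(2b)!$ copies. By the sunflower lemma~\cite{ER60} and the choice of $C_1$, some $N$ of these copies have distinct vertex sets that pairwise intersect in the same kernel. The kernel contains $\rho$, $x$ and $y$. Apply~\eqref{eq:balanced} to the two halves of each copy. The vertices of the copy outside the kernel, with the edges meeting them, contribute at most $-1$ to $\psi$. So the union of the copies has $\psi\le2b^2-N<0$, a contradiction.

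For (b), fix $\rho$ and a ball of radius $h$ in $G_\rho$ with center $u$. We build a subgraph $H$ of $G$. Start with the edgeless graph $H_0$ on $u$ and the entries of $\rho$, so that $\psi(H_0)<N$. Process the ordered pairs $(x,y)$ of $G_\rho$-adjacent vertices of the ball in non-decreasing order of the distance from $u$ to $x$ in $G_\rho$. We call this distance the \emph{level} of the step. At each step, add a copy of $\Gamma$ with $z_0\mapsto x$, $z_1\mapsto y$ and roots in $\rho$. Such a copy exists by the definition of $G_\rho$. The vertex $x$ lies in $H_0$ or was introduced at a step of smaller level.

Call a step \emph{free} if the images of $z_1,\dots,z_a$ are all new, and \emph{irregular} if it is not free but adds an edge. The remaining steps add nothing. A free step leaves $\psi$ unchanged. An irregular step lowers it by at least $1$, by~\eqref{eq:balanced} if it adds a vertex, and trivially otherwise.

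We claim that there are fewer than $N$ irregular steps. If not, keep the first $N$ of them. Then, recursively, keep every step that introduced an old vertex of a kept step. Each additional kept step is free. A free step has at most one old vertex outside $H_0$, and that vertex was introduced at a smaller level. So at most $N(1+(b+1)(h+1))$ steps are kept. Now perform only the kept steps. Each introduces the same vertices as before, and every edge that it added before is still new. The result has at most $L$ vertices and $\psi\le\psi(H_0)-N<0$, a contradiction.

Orient each edge added in a free step away from an endpoint introduced in that step. Orient the at most $Nb$ other edges arbitrarily. All out-degrees are at most $b+Nb=C_2$, and $H$ contains every edge of $G_\rho$ inside the ball. This proves (b).
\end{proof}

\section{Applications to concrete theories}\label{sec:concrete}

Path-boundedness is undecidable in general, but it is easy to check in many theories. For a family $\cF$ of forbidden subgraphs, it says that some member of $\cF$ is a subgraph of some $F_s$. Theorem~\ref{thm:exact} thus extends the extremal structure found by Simonovits to cliques and to infinite families. There is an equally simple criterion for induced subgraphs.

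\begin{proposition}
Let $I$ describe the graphs with no induced subgraph in $\cF$, and suppose that $\chi(I)=r+1$. Then $I$ is path-bounded if and only if some member of $\cF$ is an induced subgraph of some $F_m$.
\end{proposition}

\begin{proof}
If $F_m\notin\cG_I$, then $F_m$ is not a model, so it has an induced subgraph in $\cF$. Conversely, choose $m$ so that $F_m$ has an induced subgraph in $\cF$ and $K_{r+1}(m)\notin\cG_I$. Suppose that a model contains $F_s$, with $s$ large. The model has no clique on $(r+1)m$ vertices. By Ramsey's Theorem, each of the $r-1$ classes of $F_s$ contains a set of size $m$ that is independent in the model.

Galvin, Rival and Sands~\cite{GRS82} proved that a graph with a sufficiently long path contains an induced $P_m$ or a copy of $K_2(m)$. Apply this to the graph induced on the path of $F_s$. We obtain an induced $F_m$ or a copy of $K_{r+1}(m)$, and both are impossible.
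\end{proof}

Our second example is the rainbow Tur\'an problem of~\cite{KMSV07}. Properly edge-colored graphs with no rainbow copy of $F$ are described by a finitely axiomatized universal theory, with a predicate of arity four stating that two edges have the same color.

\begin{proposition}
Suppose that $\chi(F)=r+1\ge3$ and that $V(F)$ splits into $r-1$ independent sets and one set spanning at most two edges. For $2\le t\le r$, the maximum number of $t$-cliques in a properly edge-colored $n$-vertex graph with no rainbow $F$ has a computable closed form.
\end{proposition}

\begin{proof}
No $r$-partite graph contains $F$. It therefore suffices to find a rainbow $F$ in every proper edge-coloring of $F_s$, for large $s$; this gives both $\chi(I)=r+1$ and path-boundedness. The path contains two adjacent edges of different colors and two disjoint edges of different colors. So the exceptional set embeds in the path with its edges colored differently. Embed the remaining vertices greedily. Each embedded vertex meets at most one edge of each color already used, so only boundedly many choices are excluded at each step.
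\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:exact} does not extend to $t=r+1$ in general. The graphs in which no edge lies in two triangles have $r=2$ and exclude $F_2$. By the theorem of Ruzsa and Szemer\'edi~\cite{RS78}, their maximum number of triangles is $o(n^2)$ and also $n^{2-o(1)}$, so it is not eventually a quasi-polynomial.

We give no bound on the running time of the algorithm of Theorem~\ref{thm:compute}, because the search in Lemma~\ref{lem:local} terminates by a well-quasi-ordering argument. Are the template size and the period bounded by a primitive recursive function of $s$ and the length of the input?

Finally, the proofs use cliques through the fact that $\Phi$ is affine in each part. This fails when other graphs are counted, and it would be interesting to know which of them still admit a computable exact formula.

\begin{thebibliography}{KMSV07}\small
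\bibitem[AS16]{AS16} N.~Alon and C.~Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B} 121 (2016).
\bibitem[BC18]{BC18} B.~Bukh and D.~Conlon. Rational exponents in extremal graph theory. \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem[Cor22]{Cor22} L.~N.~Coregliano. On the abstract chromatic number and its computability for finitely axiomatizable theories. \emph{J. Combin. Theory Ser. B} 154 (2022). Numbering as in arXiv:2009.04606.
\bibitem[CR20]{CR20} L.~N.~Coregliano and A.~A.~Razborov. Semantic limits of dense combinatorial objects. \emph{Russian Math. Surveys} 75 (2020).
\bibitem[Din92]{Din92} G.~Ding. Subgraphs and well-quasi-ordering. \emph{J. Graph Theory} 16 (1992).
\bibitem[Erd59]{Erd59} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11 (1959).
\bibitem[ER60]{ER60} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35 (1960).
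\bibitem[ES46]{ES46} P.~Erd\H{o}s and A.~H.~Stone. On the structure of linear graphs. \emph{Bull. Amer. Math. Soc.} 52 (1946).
\bibitem[ES66]{ES66} P.~Erd\H{o}s and M.~Simonovits. A limit theorem in graph theory. \emph{Studia Sci. Math. Hungar.} 1 (1966).
\bibitem[ES70]{ES70} P.~Erd\H{o}s and M.~Simonovits. Some extremal problems in graph theory. In \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970.
\bibitem[F\"ur15]{Fur15} Z.~F\"uredi. A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity. \emph{J. Combin. Theory Ser. B} 115 (2015).
\bibitem[GRS82]{GRS82} F.~Galvin, I.~Rival and B.~Sands. A Ramsey-type theorem for traceable graphs. \emph{J. Combin. Theory Ser. B} 33 (1982).
\bibitem[GHK24]{GHK24} D.~Gerbner, H.~Hama Karim and G.~Kucheriya. On Tur\'an-type problems and the abstract chromatic number. arXiv:2410.09617.
\bibitem[GRS90]{GRS90} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer. \emph{Ramsey Theory}, second edition. Wiley, 1990.
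\bibitem[Hig52]{Hig52} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2 (1952).
\bibitem[KMSV07]{KMSV07} P.~Keevash, D.~Mubayi, B.~Sudakov and J.~Verstra\"ete. Rainbow Tur\'an problems. \emph{Combin. Probab. Comput.} 16 (2007).
\bibitem[LL26]{LL26} H.~Li and X.~Liu. Turing universality, computability, and incompleteness in hypergraph Tur\'an theory. arXiv:2609.04295.
\bibitem[MQ20]{MQ20} J.~Ma and Y.~Qiu. Some sharp results on the generalized Tur\'an numbers. \emph{European J. Combin.} 84 (2020). Numbering as in arXiv:1802.01091.
\bibitem[Min67]{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem[RS78]{RS78} I.~Z.~Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978.
\bibitem[SS88]{SS88} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.} 1 (1988).
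\bibitem[Sim74]{Sim74} M.~Simonovits. Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions. \emph{Discrete Math.} 7 (1974).
\bibitem[Sym26]{Spec26} Symmetric spectral extremal graphs for families whose decomposition family contains a linear forest. Preprint, arXiv:2612.35914.
\bibitem[VJ85]{VJ85} R.~Valk and M.~Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. \emph{Acta Inform.} 21 (1985).
\end{thebibliography}

\end{document}
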